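\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Local uniformity of the quantization error]
{Asymptotic local uniformity of the quantization error for doubling, log-concave and self-similar measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 28A80, 28A78; Secondary 94A15}
\keywords{Quantization error, Gersho's conjecture, Voronoi partition, uniformly perfect measure, doubling measure, log-concave measure, weak separation condition.}

\begin{abstract}
Let $e_{n,r}(\mu)$ be the $n$th quantization error of order $r>0$ for a probability measure $\mu$ on $\R^q$. The weak form of Gersho's conjecture says that each Voronoi cell of an $n$-optimal set carries an error of order $\frac1ne^r_{n,r}(\mu)$. Zhu proved this, and the same estimate for $e^r_{n,r}(\mu)-e^r_{n+1,r}(\mu)$, for Ahlfors-David measures. We show that a doubling measure has these properties if and only if its support is uniformly perfect. We also prove them for all log-concave measures, unbounded cells included, and, in the Euclidean norm, for weakly separated self-similar measures with a finite rotation group. For an arbitrary uniformly perfect measure with a finite moment of order greater than $r$, the smallest cell error and the error difference still have the expected order, and the largest cell error exceeds it by at most a factor of order $\log n$. An example on $[0,1]$ attains this factor.
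\end{abstract}

\maketitle

\section{Introduction}

Quantization theory asks how well a probability measure can be approximated by measures with finitely many atoms. The standard reference is \cite{GL:00}. This paper concerns the way in which the error of a best approximation is shared among the atoms.

Fix $r\in(0,\infty)$ and a norm $|\cdot|$ on $\R^q$, with metric $d$ and closed balls $B(x,\rho)$. For a Borel probability measure $\mu$ with a finite $r$th moment, put
\[
I(\alpha,\mu):=\int d(x,\alpha)^rd\mu(x),\qquad e^r_{n,r}(\mu):=\inf_{1\leq\card(\alpha)\leq n}I(\alpha,\mu).
\]
The infimum is attained \cite[Theorem 4.12]{GL:00}. The minimizers are the \emph{$n$-optimal sets}, and $C_{n,r}(\mu)$ denotes their collection. A \emph{Voronoi partition} for a finite set $\alpha$ is a Borel partition $\{P_a(\alpha)\}_{a\in\alpha}$ of $\R^q$ with
\[
P_a(\alpha)\subset W_a(\alpha):=\{x:|x-a|=d(x,\alpha)\}.
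\]
In the notation of \cite{Zhu:AD}, let $I_a(\alpha,\mu):=\int_{P_a(\alpha)}|x-a|^rd\mu(x)$ and
\[
\underline J(\alpha,\mu):=\min_{a\in\alpha}I_a(\alpha,\mu),\qquad
\overline J(\alpha,\mu):=\max_{a\in\alpha}I_a(\alpha,\mu).
\]
We write $X\lesssim Y$ if $X\leq CY$, where $C$ depends only on $q$, $r$, the norm and the measure, and $X\asymp Y$ if $X\lesssim Y\lesssim X$. In particular, constants never depend on $n$, on the optimal set or on the partition.

A conjecture of Gersho \cite{Ger:79} predicts that the numbers $I_a(\alpha_n,\mu)$, $a\in\alpha_n\in C_{n,r}(\mu)$, are asymptotically equal when $\mu$ is absolutely continuous. Fort and Pag\`es \cite{FP:02} confirmed this for some distributions on the line. We study the weak form of the conjecture, together with the corresponding estimate for the error difference:
\begin{equation}\label{weak}
\underline J(\alpha_n,\mu)\asymp\overline J(\alpha_n,\mu)\asymp e^r_{n,r}(\mu)-e^r_{n+1,r}(\mu)\asymp\frac1ne^r_{n,r}(\mu).
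\end{equation}

Graf, Luschgy and Pag\`es \cite{GLP:12} found the order of the error difference for absolutely continuous measures with a finite moment of order greater than $r$. They proved (\ref{weak}) for bounded densities with connected compact support on which $\mu(B(x,\rho))\gtrsim\rho^q$ for small $\rho$. For a class of measures with unbounded support, including the normal distributions, they obtained the estimates for the cells which meet a fixed compact set. Zhu treated self-similar measures with the strong separation condition in \cite{Zhu:SS}. In \cite{Zhu:AD} he proved (\ref{weak}) for Ahlfors-David measures, that is, when $\mu(B(x,\rho))\asymp\rho^{s_0}$ for $x$ in the support and small $\rho$. Later he proved (\ref{weak}) for Moran measures on the line \cite{Zhu:M}, and the estimates for $\underline J$ and $\overline J$ for doubling measures on Moran sets with an open set condition \cite{Zhu:D}. He points out in \cite{Zhu:D} that a crucial step of his method is unavailable for non-doubling self-similar measures, even under the open set condition.

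We consider three types of probability measures $\nu$. In each case the support $K$ of $\nu$ is assumed to contain more than one point.

\smallskip
\noindent\textbf{(D)} $K$ is compact and $\nu$ is \emph{doubling}: $\nu(B(x,2\rho))\leq D\nu(B(x,\rho))$ for $x\in K$, $\rho>0$. Moreover, $K$ is \emph{uniformly perfect}: for some $c_0\in(0,1)$, it meets $B(x,\rho)\setminus B(x,c_0\rho)$ whenever $x\in K$ and $0<\rho\leq\diam K$.

\smallskip
\noindent\textbf{(C)} For some $p>r$, $\nu$ is \emph{$(-1/p)$-concave} in the sense of Borell \cite{Bo:74}. This means that, for $s\in(0,1)$ and Borel sets with $\nu(A),\nu(B)>0$ and $(1-s)A+sB\subset E$,
\begin{equation}\label{concave}
\nu(E)\geq\big((1-s)\nu(A)^{-1/p}+s\nu(B)^{-1/p}\big)^{-p}.
\end{equation}
Log-concave measures satisfy (\ref{concave}) for every $p>0$.

\smallskip
\noindent\textbf{(S)} The norm is Euclidean and $\nu=\sum_{i=1}^Mp_i\,\nu\circ f_i^{-1}$ is self-similar, where $p_i>0$, $f_i(x)=c_iO_ix+b_i$, $0<c_i<1$, and the orthogonal maps $O_i$ generate a finite group. For a word $v=i_1\cdots i_k$ put $f_v:=f_{i_1}\circ\cdots\circ f_{i_k}$ and $K_v:=f_v(K)$, and let $c_v,p_v$ be the corresponding products. We require the \emph{weak separation condition} (cf. \cite{LN:99,Ze:96}) in the following form: for each $A\geq1$,
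\begin{equation}\label{wsc}
\sup_{x\in\R^q,\,\rho>0}\card\{f_v:\rho/A\leq c_v\leq\rho,\ K_v\cap B(x,A\rho)\neq\emptyset\}<\infty.
\end{equation}
This follows from the open set condition. Since it counts maps rather than words, it also allows overlaps, such as those of Bernoulli convolutions with Pisot parameter.

\smallskip
The main result is the following.

\begin{theorem}\label{mthm}
Let each of $\nu_1,\ldots,\nu_m$ be of type {\rm(D)}, {\rm(C)} or {\rm(S)}. Let $\mu$ be a probability measure with $C_0^{-1}\sum_i\nu_i\leq\mu\leq C_0\sum_i\nu_i$ for some $C_0$. Then {\rm(\ref{weak})} holds for all $n\geq1$, all $\alpha_n\in C_{n,r}(\mu)$ and all Voronoi partitions.
\end{theorem}

\begin{remark}
The measures of \cite{Zhu:SS,Zhu:AD,Zhu:D} are all of type (D). Measures of types (C) and (S) need not be doubling. If $\mu$ has a log-concave density, or is a finite mixture of non-singular normal distributions, then Theorem \ref{mthm} and Zador's theorem \cite[Theorem 6.2]{GL:00} give $I_a(\alpha_n,\mu)\asymp n^{-1-r/q}$ for every cell, bounded or not.
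\end{remark}

Most of (\ref{weak}) needs a much weaker hypothesis. We call a probability measure $\mu$ \emph{uniformly perfect} if it has no atoms and there are $L\geq3$ and $\eta>0$ such that, for all $x\in\R^q$ and $\rho>0$,
\begin{equation}\label{up}
\mu(B(x,L\rho))\leq\eta\quad\Longrightarrow\quad\mu(B(x,L\rho))\geq2\mu(B(x,\rho)).
\end{equation}
The condition persists if $L$ is increased or $\eta$ is decreased. It is the reverse doubling condition studied in \cite{HT:18,RS:18}, in a form suited to unbounded supports. It holds for the three types above, and for every self-similar measure other than a point mass, whatever the overlaps and rotations (Lemma \ref{classes}).

\begin{theorem}\label{general}
Let $\mu$ be uniformly perfect, with $\int|x|^{r+\epsilon}d\mu(x)<\infty$ for some $\epsilon>0$. Then, for all $n\geq1$, all $\alpha_n\in C_{n,r}(\mu)$ and all Voronoi partitions,
\begin{gather}
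\underline J(\alpha_n,\mu)\asymp e^r_{n,r}(\mu)-e^r_{n+1,r}(\mu)\asymp\frac1ne^r_{n,r}(\mu),\label{g1}\\
\overline J(\alpha_n,\mu)\lesssim\frac{\log(n+1)}{n}e^r_{n,r}(\mu).\label{g2}
\end{gather}
Moreover, there is a constant $c>0$ such that, uniformly in $\lambda>0$,
\begin{equation}\label{g3}
\card\Big\{a\in\alpha_n:I_a(\alpha_n,\mu)>\frac\lambda ne^r_{n,r}(\mu)\Big\}\lesssim n\exp(-c\lambda).
\end{equation}
\end{theorem}

Neither the condition on the support in (D) nor the logarithm in (\ref{g2}) can be removed.

\begin{theorem}\label{sharp}
{\rm(1)} Let $\mu$ be a doubling probability measure with infinite compact support $K$. If $\overline J(\alpha_n,\mu)/\underline J(\alpha_n,\mu)$ is bounded for one choice of $\alpha_n\in C_{n,r}(\mu)$, $n\geq1$, and of Voronoi partitions, then $K$ is uniformly perfect. Thus {\rm(\ref{weak})} holds if and only if $K$ is uniformly perfect.

{\rm(2)} For each $r>0$ there is a uniformly perfect measure $\mu$ on $[0,1]$, with a bounded positive density, such that $\overline J(\alpha_n,\mu)\asymp\frac{\log(n+1)}ne^r_{n,r}(\mu)$ for all $n$ and all $\alpha_n\in C_{n,r}(\mu)$.
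\end{theorem}

We do not decide whether the logarithm can be dropped for every self-similar measure.

As in \cite{GLP:12}, the proofs compare an optimal set with the sets obtained by adding or deleting one point. There are two further steps. The first is to count balls of all sizes according to the weight $\rho^r\mu(B(x,\rho))$, a quantity familiar from \cite{KNZ:23,Zhu:D}. Raising the threshold for the weight by a fixed factor halves the count. This gives Theorem \ref{general} without any knowledge of the order of $e_{n,r}(\mu)$, and without comparing the masses of neighboring balls. The second is to show, for each of the three types, that the error in a Voronoi cell is dominated by the weight of a single ball which stays away from the quantizing set.

\section{Preliminary lemmas}

From now on $V_n:=e^r_{n,r}(\mu)$ and $\Delta_n:=V_n-V_{n+1}$. A set is \emph{$\rho$-separated} if its points have mutual distances at least $\rho$. By comparison of volumes, a ball of radius $A\rho$ contains at most $(2A+1)^q$ points of such a set. For a finite set $\alpha$, define
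\[
\Phi(\alpha,\nu):=\sup\{\rho^r\nu(B(y,\rho)):y\in\R^q,\ 0<3\rho\leq d(y,\alpha)\}.
\]
This is finite if $\nu$ has a finite $r$th moment. Part (2) of the next lemma is a form of the first micro-macro inequality of \cite{GLP:12}.

\begin{lemma}\label{phi}
{\rm(1)} If $E$ is a Borel set with $d(E,\alpha)\geq\rho$ and $\diam E\leq A\rho$, then
$\rho^r\nu(E)\leq3^r(6A+1)^q\Phi(\alpha,\nu)$.

{\rm(2)} If $\alpha_n\in C_{n,r}(\mu)$, then $(2^r-1)\Phi(\alpha_n,\mu)\leq\Delta_n$. If the support of $\mu$ is infinite, then $\Delta_n>0$ and $\card(\alpha_n)=n$.
\end{lemma}
\begin{proof}
For (1), cover $E$ by the balls of radius $\rho/3$ around the points of a maximal $\rho/3$-separated subset of $E$. For (2), let $3\rho\leq d(y,\alpha_n)$. Points of $B(y,\rho)$ are at distance at least $2\rho$ from $\alpha_n$. Hence adding $y$ to $\alpha_n$ lowers the error by at least $(2^r-1)\rho^r\mu(B(y,\rho))$. This is positive when $y$ lies in the support.
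\end{proof}

For doubling and self-similar measures, statements like the following are known \cite{HT:18,RS:18}, and the moment bound is Borell's \cite{Bo:74}. We include the short proofs.

\begin{lemma}\label{classes}
Let $\nu$ be of type {\rm(D)} or {\rm(C)}, or any self-similar measure other than a point mass. Then $\nu$ is uniformly perfect and has a finite moment of some order greater than $r$.
\end{lemma}
\begin{proof}
When $K$ is compact, it is enough to find $L_1>1$ and $\gamma>0$ with
\begin{equation}\label{rd}
\nu(B(x,L_1\rho))\geq(1+\gamma)\nu(B(x,\rho))\qquad(x\in K,\ L_1\rho\leq\diam K).
\end{equation}
Indeed, iteration excludes atoms and allows us to take $\gamma=1$, with a larger $L_1$. If $B(x',\rho)$ contains a point $x\in K$, then $B(x',\rho)\subset B(x,2\rho)$ and $B(x,2L_1\rho)\subset B(x',(2L_1+1)\rho)$. If the last ball has measure at most $1/2$, then $2L_1\rho<\diam K$. So (\ref{up}) holds with $L=2L_1+1$ and $\eta=1/2$.

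\emph{Type} (D). Given $x\in K$ and $\rho\leq\diam K$, take $y\in K$ with $c_0\rho<|x-y|\leq\rho$. The balls of radius $c_0\rho/2$ around $x$ and $y$ are disjoint and lie in $B(x,2\rho)$. Their measures are comparable, by doubling. This gives (\ref{rd}) with $L_1=4/c_0$.

\emph{Self-similar measures.} Uniform perfectness does not depend on the norm, so we use the Euclidean one and assume that $\diam K=1$. Put $\underline c:=\min_ic_i$, and let $v^-$ be $v$ without its last letter. Let
\[
\Lambda(\rho):=\{v:c_v\leq\rho<c_{v^-}\}\quad(\rho<1),
\]
and let $\Lambda(\rho)$ consist of the empty word if $\rho\geq1$. As $K$ has at least two points, there are $\delta,\gamma\in(0,1)$ such that all balls of radius $\delta$ have measure at most $1-\gamma$. Put $L_1:=1+(\delta\underline c)^{-1}$ and let $L_1\rho\leq1$. For $v\in\Lambda(\rho/(\delta\underline c))$ we have $c_v\geq\rho/\delta$, so $\nu(f_v^{-1}B(x,\rho))\leq1-\gamma$. If $K_v$ meets $B(x,\rho)$, then $K_v\subset B(x,L_1\rho)$. Summing over these $v$ with the weights $p_v$, we get $\nu(B(x,\rho))\leq(1-\gamma)\nu(B(x,L_1\rho))$, and (\ref{rd}) follows.

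\emph{Type} (C). Take distinct $y_1,y_2\in K$, put $B_i:=B(y_i,|y_1-y_2|/4)$ and fix $0<\eta<\min_i\nu(B_i)$. Given $x$, choose $i$ with $R:=|x-y_i|\geq|y_1-y_2|/2$. Then $R/2\leq|y-x|\leq3R/2$ for $y\in B_i$. If $6\rho<R$ and $s:=5\rho/R$, the points of $(1-s)B(x,\rho)+sB_i$ are at distance between $3\rho/2$ and $17\rho/2$ from $x$. The right side of (\ref{concave}) is at least $\min\{\nu(A),\nu(B)\}$, so
\[
\nu\big(B(x,9\rho)\setminus B(x,\rho)\big)\geq\min\{\nu(B(x,\rho)),\eta\}\qquad(6\rho<R).
\]
Letting $\rho\to0$ shows that $x$ is not an atom. If $\nu(B(x,9\rho))\leq\eta$, then $B_i\not\subset B(x,9\rho)$, so $6\rho<R$. Thus (\ref{up}) holds with $L=9$.

Finally, take $A=B(0,R')$ with $\nu(A)\geq3/4$, and $B=\{x:|x|>uR'\}$ with $u>1$. For $s=2/(u+1)$, the set $(1-s)A+sB$ misses $A$. If $\nu(B)>0$, then (\ref{concave}) gives $4^{1/p}\leq(4/3)^{1/p}+s\nu(B)^{-1/p}$. Hence $\nu(B)\lesssim u^{-p}$, and all moments of order less than $p$ are finite.
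\end{proof}

Until the end of Section 3, $\mu$ satisfies the hypotheses of Theorem \ref{general}. As $\mu$ is finite and has no atoms, we can fix $\rho_0,R_0>0$ with
\begin{equation}\label{rho0}
\sup_{x\in\R^q}\mu(B(x,\rho_0))\leq\eta/2,\qquad\mu(\R^q\setminus B(0,R_0))\leq\eta.
\end{equation}
For $j\in\mathbb Z$ let $Z_j$ be a maximal $2^j$-separated subset of $\R^q$. The balls $B(z,2^j)$, $z\in Z_j$, cover $\R^q$. Define
\begin{gather*}
\Omega:=\{(z,j):j\in\mathbb Z,\ z\in Z_j,\ \mu(B(z,2^{j+2}))\leq\eta\},\\
\E(z,j):=2^{jr}\mu(B(z,2^j)),\qquad N(s):=\card\{\sigma\in\Omega:\E(\sigma)\geq s\}\quad(s>0).
\end{gather*}

\begin{lemma}\label{split}
Let $m_0:=2\cdot7^q$. There are an integer $k\geq2$ and a number $\theta\in(0,1)$ with the following property. For each $(z,j)\in\Omega$ with $\E(z,j)>0$ there are $z_1,\ldots,z_{m_0}\in B(z,3\cdot2^j)$, at mutual distances at least $16\cdot2^{j-k}$, such that
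\[
(z_i,j-k)\in\Omega,\qquad\E(z_i,j-k)\geq\theta\E(z,j).
\]
Consequently $N(\theta s)\geq2N(s)$ for all $s>0$.
\end{lemma}
\begin{proof}
Choose $k$ with $2^k\geq L^{2m_0}$. Put $u:=2^{j-k}$ and $H:=(6\cdot2^k+1)^q$. Let $E\subset B(z,2^{j+1}+u)$ have positive measure. The balls $B(y,u)$, $y\in Z_{j-k}$, which meet $E$ cover it and have their centers in $B(z,3\cdot2^j)$. There are at most $H$ of them, so one has measure at least $\mu(E)/H$.

Apply this first to $E=B(z,2^j)$, and call the resulting center $y$. Then $B(y,L^{2m_0}u)\subset B(z,2^{j+1}+u)$, and the latter ball has measure at most $\eta$. By (\ref{up}), each annulus
\[
E_i:=B(y,L^{2i}u)\setminus B(y,L^{2i-1}u),\qquad1\leq i\leq m_0,
\]
has measure at least $\mu(B(y,u))$. The same observation, applied to $E_i$, gives $z_i\in Z_{j-k}\cap B(z,3\cdot2^j)$ with
\[
d(z_i,E_i)\leq u,\qquad\mu(B(z_i,u))\geq H^{-2}\mu(B(z,2^j)).
\]
The mutual distances of the $z_i$ are at least $(L^3-L^2-2)u\geq16u$. Since $B(z_i,4u)\subset B(z,2^{j+2})$, we have $(z_i,j-k)\in\Omega$. So we can take $\theta:=2^{-kr}H^{-2}$.

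Each pair counted by $N(s)$ produces $m_0$ pairs counted by $N(\theta s)$. A given $(z',j-k)$ can only be produced by pairs $(z,j)$ with $z\in Z_j\cap B(z',3\cdot2^j)$, and there are at most $7^q$ of these. The last assertion follows.
\end{proof}

\section{Estimates for the $n$-optimal sets for $\mu$}

Fix $\alpha_n\in C_{n,r}(\mu)$ and a Voronoi partition $\{P_a\}_{a\in\alpha_n}$. Write
\[
I_a:=I_a(\alpha_n,\mu),\qquad t:=\Delta_n/(2^r-1),\qquad\kappa:=\log2/\log(1/\theta).
\]
By Lemma \ref{phi}, $t>0$ and $\Phi(\alpha_n,\mu)\leq t$. We first count the balls whose weight is large compared with $t$.

\begin{lemma}\label{count}
For $s\geq2t/\theta$ we have $N(s)\lesssim n(t/s)^\kappa$. Moreover, $\log^+(1/t)\lesssim\log(n+1)$.
\end{lemma}
\begin{proof}
List $\alpha_n$ in farthest-point order, as in \cite{Go:85}: $a_1$ is arbitrary, and $a_h$ is a point of $\alpha_n$ whose distance $\delta_h$ from $\{a_1,\ldots,a_{h-1}\}$ is largest. Put $\delta_1:=\infty$. The sequence $(\delta_h)$ is non-increasing. For each $u>0$, every point of $\alpha_n$ is within distance $u$ of $\{a_h:\delta_h>u\}$.

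Let $(z,j)$ be counted by $N(2t/\theta)$. Put $u:=2^{j-k}$ and take $z_1,z_2$ from Lemma \ref{split}. Since $u^r\mu(B(z_i,u))\geq2t>\Phi(\alpha_n,\mu)$, we have $d(z_i,\alpha_n)<3u$. So each of the disjoint balls $B(z_1,4u)$ and $B(z_2,4u)$ contains a point of $\{a_h:\delta_h>u\}$. Both points lie in $B(z,2^{j+2})$. If $a_h$ is the later of the two, then
\[
2^{j-k}<\delta_h\leq2^{j+3},\qquad|z-a_h|\leq2^{j+2}.
\]
For a given $h$, this leaves at most $k+3$ values of $j$, and at most $9^q$ values of $z$ for each $j$. Hence $N(2t/\theta)\leq(k+3)9^qn$.

For $s\geq2t/\theta$, let $l\geq0$ be the largest integer with $\theta^ls\geq2t/\theta$. By Lemma \ref{split},
\[
N(s)\leq2^{-l}N(2t/\theta)\lesssim n\theta^{l\kappa}\lesssim n(t/s)^\kappa.
\]
Finally, fix $\sigma_0\in\Omega$ with $\E(\sigma_0)>0$; it exists by (\ref{rho0}). Either $t>\theta\E(\sigma_0)/2$, or $1\leq N(\E(\sigma_0))\lesssim nt^\kappa$. In both cases $\log^+(1/t)\lesssim\log(n+1)$.
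\end{proof}

The next lemma bounds the total amount by which the cell errors exceed a given multiple of $t$.

\begin{lemma}\label{excess}
There are constants $C_1$ and $l_0\in\mathbb N$ such that, for all integers $l\geq l_0$,
\[
\sum_{a\in\alpha_n}(I_a-C_1lt)^+\lesssim t\big(n2^{-\kappa rl}+\log(n+1)\big).
\]
\end{lemma}
\begin{proof}
Let $A_j:=\{x:2^j\leq d(x,\alpha_n)<2^{j+1}\}$. These sets partition $\R^q\setminus\alpha_n$. By the \emph{cost} of a Borel set we mean the integral of $d(x,\alpha_n)^r$ over it with respect to $\mu$. Lemma \ref{phi}(1) shows that, for each fixed $A$,
\begin{equation}\label{onescale}
\text{a subset of $A_j$ of diameter at most $A2^j$ has cost }\lesssim t.
\end{equation}
Call $x\in A_j$ \emph{light} if $2^{jr}\mu(B(x,2^{j+2}))\leq2^{lr}t$, and \emph{heavy} otherwise.

Suppose that $P_a\cap A_j$ contains a light point $x$. For $i\geq0$ we have $P_a\cap A_{j-i}\subset B(a,2^{j-i+1})\subset B(x,2^{j+2})$. So the cost of $P_a\cap A_{j-i}$ is at most $2^{(l+1-i)r}t$. It is also $\lesssim t$, by (\ref{onescale}). Use the second bound for $i\leq l$ and the first for $i>l$. It follows that $P_a\cap\bigcup_{h\leq j}A_h$ has cost at most $C_1lt$, with $C_1$ independent of $j$ and of $l\geq1$. Hence the light points of $P_a$ have total cost at most $C_1lt$. It remains to bound the cost of all the heavy points.

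Let $x\in A_j$ be heavy. The ball $B(x,2^{j+2})$ is covered by the balls $B(z,2^j)$ with $z\in Z_j\cap B(x,5\cdot2^j)$, of which there are at most $11^q$. So there is a $z\in Z_j$ with
\begin{equation}\label{heavy}
|x-z|\leq5\cdot2^j,\qquad\E(z,j)\geq11^{-q}2^{lr}t.
\end{equation}
Choose $l_0$ with $11^{-q}2^{l_0r}\geq2/\theta$. By (\ref{onescale}) and Lemma \ref{count}, the heavy points for which (\ref{heavy}) holds with some $(z,j)\in\Omega$ have total cost
\[
\lesssim tN(11^{-q}2^{lr}t)\lesssim tn2^{-\kappa rl}.
\]

For any other heavy point $x\in A_j$, the point $z$ in (\ref{heavy}) has $\mu(B(z,2^{j+2}))>\eta$. By (\ref{rho0}), $2^{j+2}>\rho_0$ and $|x|\leq R_0+9\cdot2^j\lesssim2^j$. So, for each $j$, these points have cost $\lesssim t$, again by (\ref{onescale}). We need a second bound for large $j$. Integrating $d(0,\alpha_n)^r\leq2^r(|x|^r+d(x,\alpha_n)^r)$ and using $V_n\leq V_1$, we get $d(0,\alpha_n)\lesssim1$. Thus the cost of $A_j$ is at most
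\[
2^{-j\epsilon}\int(|x|+d(0,\alpha_n))^{r+\epsilon}d\mu(x)\lesssim2^{-j\epsilon}.
\]
By Lemma \ref{count}, the remaining heavy points therefore have total cost
\[
\lesssim\sum_{j:\,2^{j+2}>\rho_0}\min\{t,2^{-j\epsilon}\}\lesssim t(1+\log^+(1/t))\lesssim t\log(n+1).\qedhere
\]
\end{proof}

\section{Proof of Theorems \ref{mthm} and \ref{general}}

We begin with the upper estimate. The next three lemmas show that, for $\nu$ of type (D), (C) or (S),
\begin{equation}\label{tame}
\int_{W_a(\alpha)}|x-a|^rd\nu(x)\lesssim\Phi(\alpha,\nu)\quad\text{for all finite sets $\alpha$ and all $a\in\alpha$}.
\end{equation}
The set $\alpha$ need not be optimal for $\nu$. This is what allows sums of measures in Theorem \ref{mthm}.

\begin{lemma}\label{upD}
Every measure $\nu$ of type {\rm(D)} satisfies {\rm(\ref{tame})}.
\end{lemma}
\begin{proof}
We may assume that the integral is positive. Let $y$ be a point of $W_a(\alpha)\cap K$ farthest from $a$, and $R:=|y-a|=d(y,\alpha)$. The integral is at most
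\[
R^r\nu(B(y,2R))\leq D^3R^r\nu(B(y,R/3))\leq3^rD^3\Phi(\alpha,\nu).\qedhere
\]
\end{proof}

\begin{lemma}\label{upC}
Every measure $\nu$ of type {\rm(C)} satisfies {\rm(\ref{tame})}.
\end{lemma}
\begin{proof}
Take $a$ as the origin and write $\Phi:=\Phi(\alpha,\nu)\in(0,\infty)$. Let $E_j:=\{x\in W_a(\alpha):2^j\leq|x|<2^{j+1}\}$ and $S:=\{j:\nu(E_j)>0\}$. We may assume that $S\neq\emptyset$. For $j\in S$, a covering argument gives $y_j\in E_j$ such that $B_j:=B(y_j,2^{j-3})$ satisfies $\nu(B_j)\geq33^{-q}\nu(E_j)$. Put $w_j:=2^{jr}\nu(B_j)/\Phi$. Then $w_j\leq8^r$, and it suffices to show that $\sum_{j\in S}w_j\lesssim1$.

Let $i,j\in S$ with $j\geq i+10$. Put $h:=\lfloor(i+j)/2\rfloor$ and $s:=2^{h-j}$. Since $B_i\subset B(0,2^{h-3})$, we have
\[
(1-s)B_i+sB_j\subset B(sy_j,2^{h-2}).
\]
Also $d(sy_j,\alpha)\geq d(y_j,\alpha)-(1-s)|y_j|=s|y_j|\geq2^h$. So the ball on the right has measure at most $2^{-(h-2)r}\Phi$. By (\ref{concave}),
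\[
(2^{-(h-2)r}\Phi)^{-1/p}\leq\nu(B_i)^{-1/p}+s\nu(B_j)^{-1/p},
\]
that is,
\[
4^{-r/p}\leq\big(2^{(h-i)r}w_i\big)^{-1/p}+\big(2^{(j-h)(p-r)}w_j\big)^{-1/p}.
\]
One of the two expressions in parentheses is therefore at most $2^p4^r$. With $\gamma:=\frac12\min\{r,p-r\}>0$, we obtain
\[
\min\{w_i,w_j\}\lesssim2^{-\gamma|i-j|}.
\]
This also holds for $|i-j|<10$, since $w_j\leq8^r$. Choose $i\in S$ with $w_i\geq\frac12\sup_jw_j$. Then $w_j\leq2\min\{w_i,w_j\}\lesssim2^{-\gamma|i-j|}$ for all $j\in S$, and we can sum over $j$.
\end{proof}

\begin{lemma}\label{upS}
Every measure $\nu$ of type {\rm(S)} satisfies {\rm(\ref{tame})}.
\end{lemma}
\begin{proof}
Assume that $\diam K=1$. Let $\underline c$, $v^-$ and $\Lambda(\rho)$ be as in the proof of Lemma \ref{classes}, and let $\mathcal O$ be the group generated by the $O_i$.

\emph{Step 1: a finite set of directions.} There is a finite set $X\subset K$ on which every linear functional attains its maximum over $K$ (cf. \cite{SW:99} for results of this kind). To see this, fix a vector $e$. For each $e'\in\mathcal Oe$ choose a letter $i(e')$ such that $K_{i(e')}$ contains a maximizer of $\langle e',\cdot\rangle$ on $K$. Put $e_0:=e$, $i_{l+1}:=i(e_l)$ and $e_{l+1}:=O_{i_{l+1}}^{-1}e_l$. By induction, each $K_{i_1\cdots i_l}$ contains a maximizer of $\langle e,\cdot\rangle$. So the point with address $i_1i_2\cdots$ is a maximizer. This address is eventually periodic, with preperiod and period at most $\card\mathcal O$, and there are only finitely many such addresses.

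Put $Y:=X\cup\bigcup_if_i(X)$ and $U:=\{O(y-y'):O\in\mathcal O,\ y,y'\in Y\}$. As $U$ is finite, there is $A_0\geq1$ such that, for every $U'\subset U$, each $\xi\in\operatorname{span}U'$ is a linear combination of $U'$ whose coefficients have absolute sum at most $A_0|\xi|$. Let $\zeta:=\underline c/(12A_0)$. Given a unit vector $e$, the pigeonhole principle provides $\tau\in\{\zeta,\zeta^2,\ldots,\zeta^{\card U+1}\}$ such that none of the numbers $|\langle e,\xi\rangle|$, $\xi\in U$, lies in $(\zeta\tau,\tau]$. Then $1\lesssim\tau<1$ and
\begin{equation}\label{flat}
|\langle e,\xi\rangle|\leq\frac{\underline c\,\tau}{12}|\xi|\quad\text{for all }\xi\in T:=\operatorname{span}\{\xi'\in U:|\langle e,\xi'\rangle|\leq\tau\}.
\end{equation}

\emph{Step 2: a stopping rule.} Take $a$ as the origin. Cover $\R^q$ by a fixed finite family of closed cones, in each of which any two non-zero vectors make an angle of at most $\pi/3$. It suffices to estimate the integral over the intersection $P$ of $W_a(\alpha)\cap K$ with one cone. We may assume that $P\not\subset\{0\}$. Let $y\in P$ have the largest norm $R$. Put $e:=y/R$ and take $\tau,T$ as in Step 1. Then
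\begin{equation}\label{cone}
\langle e,x\rangle\geq|x|/2\qquad(x\in P).
\end{equation}
Since $d(y,\alpha)=R$ and $|x-y|\leq(R^2+|x-y|^2)/(2R)$, we also have
\begin{equation}\label{half}
d(x,\alpha)\geq R-|x-y|\geq\langle e,x\rangle-\frac{|x|^2}{2R}\qquad(x\in\R^q).
\end{equation}
For each word $v$ let $h_v:=\max_{x\in K_v}\langle e,x\rangle$, and choose $x_v\in f_v(X)$ with $\langle e,x_v\rangle=h_v$.

A \emph{root} is a word $u\in\Lambda(\tau R/9)$ with $K_u\cap P\neq\emptyset$. A \emph{leaf} of the root $u$ is a word $v$ beginning with $u$, possibly $u$ itself, such that $K_v\cap P\neq\emptyset$, $h_v>\tau c_v$, and $h_w\leq\tau c_w$ for every proper prefix $w$ of $v$ which begins with $u$. Let $\Gamma$ be the set of all leaves of all roots. No word of $\Gamma$ is a prefix of another. By (\ref{cone}), every address of a point of $P\setminus\{0\}$ begins with a word of $\Gamma$. For $g\in\mathcal G:=\{f_v:v\in\Gamma\}$ let $p(g)$ be the sum of the $p_v$ with $v\in\Gamma$ and $f_v=g$. Since $\nu$ is the image of the Bernoulli measure under the coding map,
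\begin{equation}\label{leaves}
\nu\geq p(g)\,\nu\circ g^{-1},\qquad\int_P|x|^rd\nu(x)\leq\sum_{g\in\mathcal G}p(g)\max_{x\in g(K)\cap P}|x|^r.
\end{equation}

\emph{Step 3: each term of the sum is $\lesssim\Phi(\alpha,\nu)$.} Let $g=f_v$ with $v\in\Gamma$, and let $x\in K_v\cap P$, so that $d(x,\alpha)=|x|$. If $|x|>2c_v$, then $\diam K_v\leq|x|/2\leq d(K_v,\alpha)$. Lemma \ref{phi}(1) gives $p(g)|x|^r\leq\nu(K_v)|x|^r\lesssim\Phi(\alpha,\nu)$. If $|x|\leq2c_v$, then $|x_v|\leq3c_v$. As $h_v>\tau c_v$ and $c_v\leq\tau R/9$, (\ref{half}) yields $d(x_v,\alpha)\geq\tau c_v/2$. Hence
\[
\Phi(\alpha,\nu)\geq\Big(\frac{\tau c_v}6\Big)^r\nu\Big(B\Big(x_v,\frac{\tau c_v}6\Big)\Big)
\geq\Big(\frac{\tau c_v}6\Big)^rp(g)\inf_{z\in K}\nu\Big(B\Big(z,\frac\tau6\Big)\Big)\gtrsim p(g)|x|^r.
\]

\emph{Step 4: $\card\mathcal G\lesssim1$.} By (\ref{wsc}), the roots define boundedly many maps. If two roots define the same map, their leaves define the same set of maps. So it is enough to count the maps defined by the leaves of one root $u$, and we may assume that $u$ is not itself a leaf.

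Let $v$ be a leaf of $u$. Suppose that $w$ begins with $u$ and that $wi$ is a prefix of $v$, where $i$ is a letter. Then $0\leq h_{wi}\leq h_w\leq\tau c_w$. The vector $(x_w-x_{wi})/c_w$ belongs to $U$ and its inner product with $e$ lies in $[0,\tau]$, so it belongs to $T$. Adding the differences $x_w-x_{wi}$, we get $x_{v^-}-x_u\in T$. By (\ref{cone}), points of $K_v\cap P$ have norm at most $2h_{v^-}\leq2c_{v^-}$. Thus
\[
|x_{v^-}|\leq3c_v/\underline c,\qquad\tau c_v<h_{v^-}\leq\tau c_v/\underline c.
\]
Now let $v,\tilde v$ be two leaves of $u$ with $c_{\tilde v}\leq c_v$. By (\ref{flat}),
\[
\tau c_v-\frac{\tau c_{\tilde v}}{\underline c}\leq\langle e,x_{v^-}-x_{\tilde v^-}\rangle
\leq\frac{\underline c\,\tau}{12}\cdot\frac{6c_v}{\underline c}=\frac{\tau c_v}2,
\]
so $c_{\tilde v}\geq\underline c\,c_v/2$. Let $\rho$ be the largest ratio of a leaf of $u$. Then every leaf $v$ of $u$ satisfies $\underline c\rho/2\leq c_v\leq\rho$, and $K_v$ meets $B(0,2\rho/\underline c)$. By (\ref{wsc}), these leaves define boundedly many maps. The lemma now follows from (\ref{leaves}) and Step 3.
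\end{proof}

The lower estimate comes from deleting a point, as in the second micro-macro inequality of \cite{GLP:12}.

\begin{lemma}\label{lower}
Under the hypotheses of Theorem \ref{general}, $\Delta_{n-1}\lesssim\underline J(\alpha_n,\mu)$ for $n\geq2$.
\end{lemma}
\begin{proof}
Let $a\in\alpha_n$. If $\mu(P_a)>\eta$, then (\ref{rho0}) gives $I_a\geq\rho_0^r\eta/2\gtrsim V_1\geq\Delta_{n-1}$. So assume that $\mu(P_a)\leq\eta$. Put $\delta:=d(a,\alpha_n\setminus\{a\})$ and $\rho:=\delta/(3L)$. Then $B(a,L\rho)\subset P_a$, and (\ref{up}) gives $\mu(B(a,\rho))\leq\mu(P_a)/2$. Hence $I_a\geq\rho^r\mu(P_a)/2$, and
\[
\Delta_{n-1}\leq I(\alpha_n\setminus\{a\},\mu)-V_n\leq\int_{P_a}(|x-a|+\delta)^rd\mu(x)\leq2^r\big(1+2(3L)^r\big)I_a.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Lemma \ref{excess} with $l=l_0$ gives $V_n=\sum_aI_a\lesssim n\Delta_n$ for every $n$. With Lemma \ref{lower}, we obtain for $n\geq2$
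\[
\frac{V_n}n\leq\frac{V_{n-1}}{n-1}\lesssim\Delta_{n-1}\lesssim\underline J(\alpha_n,\mu)\leq\frac{V_n}n.
\]
So all these quantities are comparable. As $\underline J(\alpha_1,\mu)=V_1$, this proves (\ref{g1}).

Put $X_a:=nI_a/V_n$. Since $t\asymp V_n/n$, Lemma \ref{excess} gives a constant $C_2$ with
\[
\sum_{a\in\alpha_n}(X_a-C_2l)^+\lesssim n2^{-\kappa rl}+\log(n+1)\qquad(l\geq l_0).
\]
The choice $l=l_0+\lceil(\kappa r)^{-1}\log_2n\rceil$ yields $\max_aX_a\leq C_3\log(n+1)$, which is (\ref{g2}). It therefore suffices to prove (\ref{g3}) for $C_2l_0+1\leq\lambda\leq C_3\log(n+1)$. Take $l=\lfloor(\lambda-1)/C_2\rfloor$. Each $a$ with $X_a>\lambda$ contributes at least $1$ to the sum. On the right side, $2^{-\kappa rl}\lesssim2^{-\kappa r\lambda/C_2}$ and
\[
\log(n+1)\leq2n(n+1)^{-1/2}\leq2n\exp(-\lambda/(2C_3)).
\]
This proves (\ref{g3}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{mthm}]
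By Lemma \ref{classes}, $\mu$ has no atoms and has a finite moment of order greater than $r$, and the $\nu_i$ satisfy (\ref{up}) with common constants $L,\eta$. Choose $h\in\mathbb N$ with $2^h\geq2C_0^2$. If $\mu(B(x,L^h\rho))\leq\eta/C_0$, then $\nu_i(B(x,L^h\rho))\geq2^h\nu_i(B(x,\rho))$ for each $i$, and so $\mu(B(x,L^h\rho))\geq2\mu(B(x,\rho))$. Thus $\mu$ is uniformly perfect, and (\ref{g1}) holds. By Lemmas \ref{upD}--\ref{upS} and Lemma \ref{phi}(2),
\[
\frac{V_n}n\leq\overline J(\alpha_n,\mu)\lesssim\sum_{i=1}^m\Phi(\alpha_n,\nu_i)\lesssim\Phi(\alpha_n,\mu)\lesssim\Delta_n\lesssim\frac{V_n}n.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{sharp}}

For part (1), let $\mu$ be doubling with constant $D$ and with infinite compact support $K$. Put
\[
\Psi(\alpha):=\sup_{y\in K}d(y,\alpha)^r\mu\big(B(y,d(y,\alpha))\big).
\]
The first estimate below uses a covering argument of the kind found in \cite{Zhu:AD}. The second borrows a device from the analysis of the reverse greedy algorithm in \cite{CKY:06}.

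\begin{lemma}\label{psi}
For $\alpha_n\in C_{n,r}(\mu)$ and $\alpha_{n+1}\in C_{n+1,r}(\mu)$, we have
\[
\Psi(\alpha_n)\lesssim\overline J(\alpha_n,\mu),\qquad\Delta_n\lesssim\Psi(\alpha_n)+\Psi(\alpha_{n+1}).
\]
\end{lemma}
\begin{proof}
Let $y\in K$ with $\delta:=d(y,\alpha_n)>0$. Put $B:=B(y,\delta/2)$ and $\beta:=\alpha_n\cap B(y,2\delta)$. On $B$ we have $\delta/2\leq d(\cdot,\alpha_n)\leq3\delta/2$, so $B$ is covered by the cells of the points of $\beta$. Fix $\tau\in(0,1)$ with $\tau^rD^3<2^{-r}$. Replace $\beta$ by a maximal $\tau\delta$-separated subset $\beta'$ of $B(y,4\delta)$. For $x\notin B(y,4\delta)$ we have $d(x,\beta')\leq|x-y|-3\delta\leq d(x,\beta)$. On $B(y,4\delta)$, the new error is at most
\[
(\tau\delta)^rD^3\mu(B)<(\delta/2)^r\mu(B)\leq\int_Bd(x,\alpha_n)^rd\mu(x).
\]
The total error has decreased, so $\card\beta<\card\beta'\leq(8/\tau+1)^q$. Consequently $\overline J(\alpha_n,\mu)\gtrsim\delta^r\mu(B)\gtrsim\delta^r\mu(B(y,\delta))$. This is the first estimate.

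For each point of $\alpha_n$ select a nearest point of $\alpha_{n+1}$. Some $b\in\alpha_{n+1}$ is never selected. By the triangle inequality,
\[
d(x,\alpha_{n+1}\setminus\{b\})\leq2d(x,\alpha_n)+d(x,\alpha_{n+1})\qquad(x\in\R^q).
\]
The compact set $W_b(\alpha_{n+1})\cap K$ is non-empty, because $\Delta_n>0$. Let the function $\max\{d(\cdot,\alpha_n),d(\cdot,\alpha_{n+1})\}$ attain its maximum $s$ over this set at $y$. The set lies in $B(b,s)\subset B(y,2s)$. Deleting $b$ from $\alpha_{n+1}$, we get
\[
\Delta_n\leq(3s)^r\mu(B(y,2s))\leq3^rD\max\{\Psi(\alpha_n),\Psi(\alpha_{n+1})\}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(1)]
Here the constants may also depend on the assumed bound for $\overline J/\underline J$. Put $t_n:=V_n/n$, so that $\underline J(\alpha_n,\mu)\asymp\overline J(\alpha_n,\mu)\asymp t_n$. By Lemma \ref{psi}, $\Psi(\alpha_n)\lesssim t_n$ and $\Delta_n\lesssim V_n/n$. Hence $V_{n+1}/V_n\to1$. As all $V_n$ are positive,
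\begin{equation}\label{nojump}
\inf_nt_{n+1}/t_n>0.
\end{equation}

Suppose that $x\in K$, $0<\rho<R\leq\diam K$ and $K\cap B(x,R)\subset B(x,\rho)$. Put $w:=\mu(B(x,R))>0$. Given $n$, let $a\in\alpha_n$ be a point nearest to $x$. We distinguish two cases.

\emph{Case 1}: $P_a(\alpha_n)\cap K\subset B(x,\rho)$. Replacing $a$ by $x$ cannot lower the error, so $I_a(\alpha_n,\mu)\leq\rho^rw$.

\emph{Case 2}: there is $y\in P_a(\alpha_n)\cap K$ with $|x-y|>R$. For some $z\in\{x,y\}$ we have $d(z,\alpha_n)=|z-a|\geq|x-y|/2$. Then $B(x,R)\subset B(z,4d(z,\alpha_n))$, so $\Psi(\alpha_n)\geq(R/2)^rD^{-2}w$.

Thus there are constants $c,C>0$, independent of $x,\rho,R$, such that each $n$ satisfies $t_n\leq C\rho^rw$ or $t_n\geq cR^rw$. We may take $c\leq t_1(\diam K)^{-r}$. Then the second inequality holds for $n=1$, and it fails for large $n$. At the last $n$ for which it holds, $t_{n+1}/t_n\leq(C/c)(\rho/R)^r$. By (\ref{nojump}), $\rho/R$ is bounded away from zero. So $K$ is uniformly perfect. The converse is contained in Theorem \ref{mthm}.
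\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(2)]
Put $\ell_k:=4^{-k}$ and $h_k:=16^{-k}$. Let
\[
G_k:=(\ell_k,2\ell_k)\quad(k\geq1),\qquad F:=[0,1]\setminus\bigcup_{k\geq1}G_k=\{0\}\cup\bigcup_{k\geq0}[\ell_k/2,\ell_k].
\]
Define $f:=1$ on $F$, $f:=0$ outside $[0,1]$, and
\[
f(\ell_k+s):=\min\{1,(h_k/s)^{r+1}\}\qquad(0<s<\ell_k,\ k\geq1).
\]
Let $\mu$ have density $f/Z$, where $Z:=\int f\,dx\in[1/2,1]$.

We check (\ref{up}) with $L=35$ and $\eta=1/2$. For $y\in F$ and $0<s\leq1$, the set $F\cap B(y,s)$ has length at least $s/8$. Indeed, if $s<y$, the component of $F$ containing $y$ supplies a length of at least $s/2$. If $s\geq y$, then $B(y,s)$ contains $[0,s]$, and hence a component of length at least $s/8$. Now let $\mu(B(x,\rho))>0$ and $\mu(B(x,35\rho))\leq1/2$. If $[x-3\rho,x+\rho]$ misses $F$, it lies in some $G_k$. There $f$ is non-increasing, so $\mu(B(x,3\rho))\geq2\mu(B(x,\rho))$. Otherwise $B(x,35\rho)\supset B(y,32\rho)$ for some $y\in F$. Then $32\rho<1$, and $\mu(B(x,35\rho))\geq4\rho/Z\geq2\mu(B(x,\rho))$.

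Since $\mathbf 1_{[1/2,1]}\leq f\leq\mathbf 1_{[0,1]}$, we have $V_n\asymp n^{-r}$. Theorem \ref{general} gives the required upper bound for $\overline J$, and also $\Delta_{n-1}\asymp n^{-r-1}$. As $\overline J(\alpha_n,\mu)\geq V_n/n$, we need the lower bound only for large $n$. Let $k\geq1$ be the least integer with
\begin{equation}\label{choosek}
8(1+r)h_k^{r+1}<\Delta_{n-1}.
\end{equation}
Then $h:=h_k\asymp1/n$ and $k\asymp\log n$. Translate the line so that $G_k=(0,\ell_k)$.

Suppose that $\alpha_n$ contains three points $0\leq b<a<b'\leq\ell_k$. For $x\in P_a(\alpha_n)$ we have $\max\{b,a/2\}\leq x<\ell_k$, and
\[
|x-b|^r-|x-a|^r\leq x^r-|x-a|^r\leq2(1+r)ax^{r-1}.
\]
The last inequality is clear for $x\leq2a$, and follows from the mean value theorem for $x>2a$. Deleting $a$, we obtain
\[
\Delta_{n-1}\leq4(1+r)ah^{r+1}\int_{a/2}^\infty x^{-2}dx=8(1+r)h^{r+1},
\]
contrary to (\ref{choosek}). So $[0,\ell_k]$ contains at most two points of $\alpha_n$, and it meets at most four cells.

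The $2k$ intervals $(2^ih,2^{i+1}h)$, $0\leq i<2k$, lie in $G_k$, and at least $2k-2$ of them miss $\alpha_n$. The middle third of each such interval contributes at least $(2^ih/3)^{r+1}2^{-(i+1)(r+1)}=(h/6)^{r+1}$ to the error. Therefore
\[
\overline J(\alpha_n,\mu)\geq\frac{2k-2}4\Big(\frac h6\Big)^{r+1}\gtrsim\frac{\log n}{n^{r+1}}\asymp\frac{\log(n+1)}nV_n.\qedhere
\]
\end{proof}

\end{document}
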